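# Optimal branch-decompositions by merging and splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeong, Kim and Oum gave a fixed-parameter algorithm that finds a branch-decomposition of width at most $k$ of $n$ subspaces over a finite field, if one exists. We give a short, self-contained proof of a stronger theorem. For subspaces of $\mathbb F^r$ given by $m$ vectors, over any field $\mathbb F$, our algorithm runs in time $O(rm^2+g(k)n^2)$, where $g$ does not depend on $\mathbb F$. Its only subroutines are Gaussian elimination and exhaustive search on sets of bounded size.

## 1. Introduction

A *connectivity function* on a finite set $V$ is a function $f:2^V\to\mathbb Z_{\ge0}$ with $f(\emptyset)=0$ such that

$$f(X)=f(\overline X)\qquad\text{and}\qquad f(X)+f(Y)\ge f(X\cap Y)+f(X\cup Y)$$

for all $X,Y\subseteq V$, where $\overline X=V\setminus X$. We call $f(X)$ the *order* of $X$.

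A *branch-decomposition* of $f$ is a tree with leaf set $V$ whose inner nodes have degree 3. Each edge divides $V$ into two sets, called *sides*. The *width* of the tree is the largest order of a side, or $0$ if $|V|=1$. The *branch-width* $\operatorname{bw}(f)$ is the least possible width.

A branch-decomposition of subspaces $W_1,\dots,W_n$ of $\mathbb F^r$ is a branch-decomposition of the function

$$\lambda(X)=\dim\Big(\sum_{i\in X}W_i\ \cap\ \sum_{i\notin X}W_i\Big),\qquad X\subseteq[n]=\{1,\dots,n\}.$$

**Theorem 1.** *Let $\mathbb F$ be any field, $r\ge1$ and $k\ge0$. Let $W_1,\dots,W_n$ be subspaces of $\mathbb F^r$, given by spanning sets with $m$ vectors in total. In time*

$$O\big(rm^2+g(k)\,n^2\big),\qquad g(k)=2^{2^{O(k)}},$$

*one can either find a branch-decomposition of width at most $k$ or confirm that none exists.*

The algorithm is deterministic. As usual, a field operation takes unit time.

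### Previous results

The main theorem of Jeong, Kim and Oum [JKO, Theorem 1.1] is the same statement for finite $\mathbb F$, with running time

$$O\big(rm^2+(k+1)rmn+k^3n^3+h(|\mathbb F|,k)\,n^2\big)$$

for some function $h$. Theorem 1 implies it. Their proof is a long dynamic programming argument in the style of Bodlaender and Kloks. Earlier, Hliněný and Oum [HO] had obtained a cubic algorithm for fixed $k$ and $\mathbb F$, using excluded minors and monadic second-order logic.

Faster algorithms are now known. For rank-width of graphs, Fomin and Korhonen [FK] obtained quadratic time, and Korhonen and Sokołowski [KS] obtained almost linear time. For matroids given by an $n\times n$ matrix over a finite field, Choi, Korhonen and Oum [CKO] obtained time $O_{k,\mathbb F}(n^2)+O(n^\omega)$. All three rely on the dynamic programming of [JKO] to reach the exact width.

The simplest previous proof of fixed-parameter tractability is due to Korhonen and Oum [KO]. It handles any connectivity function in time $2^{O(k^2)}\gamma n^6\log n$, and matroids in time $2^{O(k^2)}\gamma n^{2.5}\log^2n$. Here $\gamma$ is the cost of one evaluation of the function or of the matroid rank, respectively. Their algorithm splits the instance recursively along cuts whose two sides are *titanic* (defined in Section 2). It finds these cuts by submodular minimization or matroid intersection, and it solves the base case with the algorithm of Oum and Seymour [OS]. Once the cost of computing ranks is included, these bounds are more than cubic, so they do not give the theorem of [JKO].

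### What is new

We show that all the titanic cuts needed can be found by inspecting partitions with boundedly many parts. We first merge elements in small groups. We then undo the merges in reverse order, splitting a node of the tree under construction whenever its degree becomes too large.

**Theorem 2.** *Given a branch-decomposition of width at most $\ell$ of a connectivity function $f$ on $n$ elements, one can find a branch-decomposition of width $\operatorname{bw}(f)$ with $2^{2^{O(\ell)}}n$ evaluations of $f$.*

This procedure replaces both the dynamic programming of [JKO] and the external algorithms used in [KO]. For subspaces, each evaluation is the rank of a matrix of bounded size, and Theorem 1 follows by inserting the subspaces one at a time. Our dependence on $k$ is worse than that of [KO], because we use exhaustive search wherever we can.

### Sources of ideas

Titanic sets are due to Robertson and Seymour [RS]. Lemma 4 below is a form of Korhonen's transitivity lemma [K, Lemma 6.5]. Lemma 5 comes from [GGRW, HO, KO]; we give a short proof.

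The idea of trading the size of a set against its order is from [K, KO]. So is the plan of decomposing along well-connected cuts and solving each piece separately, which [K] carries out in linear time for lean tree-decompositions of graphs. Small representatives of cuts are used in [JKO, FK, KS]. Lemma 6 is standard; see [JKO, CKO]. Inserting elements one at a time is the iterative compression of [RSV], also used in [JKO].

We prove everything we use, apart from elementary linear algebra.

## 2. Titanic sets

Fix a connectivity function $f$ on $V$. For a family $\mathcal X$ of disjoint subsets of $V$, write $f(\mathcal X)=f(\bigcup\mathcal X)$. If $\mathcal P$ is a partition of $V$, this defines a connectivity function $f/\mathcal P$ whose elements are the parts of $\mathcal P$.

In a branch-decomposition, every side is either a singleton or the union of two smaller sides. Hence a branch-decomposition with $p\ge2$ leaves has a *balanced edge*, meaning one whose two sides each have at least $p/3$ elements. Indeed, a minimal side with at least $p/3$ elements has at most $2p/3$ elements.

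A set $A\subseteq V$ is **titanic** if it is not the union of three sets, each of order less than $f(A)$. The three sets may overlap or coincide. Every singleton is titanic.

Call a set $X\subseteq V$ **$A$-big** if $f(Z)\ge f(A)$ for every $Z$ with $X\cap A\subseteq Z\subseteq A$. Supersets of $A$-big sets are $A$-big.

**Lemma 3.** *Let $A$ be titanic.*

*(a) If $A\subseteq X_1\cup X_2\cup X_3$, then some $X_j$ is $A$-big. In particular, for every $X$, one of $X$ and $\overline X$ is $A$-big.*

*(b) If $X$ is $A$-big, then $f(X\cup A)\le f(X)$. If $\overline X$ is $A$-big, then $f(X\setminus A)\le f(X)$.*

*Proof.* (a) Otherwise there are sets $Z_j$ with $X_j\cap A\subseteq Z_j\subseteq A$ and $f(Z_j)<f(A)$. Their union is $A$, a contradiction.

(b) If $X$ is $A$-big, then
$$f(X\cup A)\le f(X)+f(A)-f(X\cap A)\le f(X).$$
The second statement is the first one applied to $\overline X$, because $X\setminus A$ is the complement of $\overline X\cup A$. ∎

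**Lemma 4.** *Let $\mathcal X$ be a family of disjoint titanic sets whose union is not titanic. Then some $\mathcal Y\subseteq\mathcal X$ satisfies $|\mathcal Y|\ge|\mathcal X|/3$ and $f(\mathcal Y)<f(\mathcal X)$.*

*Proof.* Write $\bigcup\mathcal X=C_1\cup C_2\cup C_3$ with $f(C_j)<f(\mathcal X)$ for each $j$. Take $A\in\mathcal X$. Replace each $C_j$ by $C_j\cup A$ if $C_j$ is $A$-big, and by $C_j\setminus A$ otherwise. By Lemma 3, no order increases and some $C_j$ receives $A$. So the union is unchanged.

This operation changes nothing outside $A$. After performing it for every $A\in\mathcal X$ in turn, each $C_j$ is therefore a union of members of $\mathcal X$. One of the three contains at least a third of the members. ∎

**Lemma 5.**

*(a) If $A$ and $\overline A$ are both titanic, then $f(A)\le\operatorname{bw}(f)$.*

*(b) Let $c\ge\operatorname{bw}(f)$, and let $\mathcal P$ be a partition of $V$ into titanic sets of order at most $c$. Then $\operatorname{bw}(f/\mathcal P)\le c$.*

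*Proof.* The cases $A\in\{\emptyset,V\}$ and $\mathcal P=\{V\}$ are trivial. So let $A$ be a titanic set other than $\emptyset$ and $V$. Let $T$ be a branch-decomposition of width $w=\operatorname{bw}(f)$. By Lemma 3(a), $T$ has an $A$-big side. Let $X$ be a minimal one. We claim that

$$f(Y\setminus A)\le w\quad\text{for every side }Y\text{ of }T\text{ with }Y\subseteq X\text{ or }Y\subseteq\overline X.\tag{1}$$

By Lemma 3(b), this holds whenever $\overline Y$ is $A$-big. There are three cases.

- If $Y\subseteq\overline X$, then $\overline Y\supseteq X$ is $A$-big.
- If $Y\subseteq X$ and $|X|>1$, then $X$ is the union of two smaller sides, and neither is $A$-big. By Lemma 3(a), $\overline X$ is $A$-big, and hence so is $\overline Y\supseteq\overline X$.
- If $Y\subseteq X$ and $|X|=1$, then $Y\setminus A$ is $Y$ or $\emptyset$, so its order is at most $w$.

This proves (1).

(a) By (1), $\overline A=(X\setminus A)\cup(\overline X\setminus A)$ is a union of two sets of order at most $w$. Since $\overline A$ is titanic, $f(A)=f(\overline A)\le w$.

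(b) Take $A\in\mathcal P$. Subdivide the edge with sides $X$ and $\overline X$, and attach a new leaf named $A$ to the new node. Keep the minimal subtree containing this leaf and the leaves in $\overline A$, and suppress nodes of degree 2.

Every side not containing the new leaf is either $\overline A$ or a set $Y\setminus A$ as in (1). So merging $A$ into one element gives a function of branch-width at most $c$. The other parts of $\mathcal P$ keep their orders and remain titanic, because the orders of their subsets are unchanged. Repeat this for each part. ∎

## 3. The algorithm: proof of Theorem 2

Let $T$ be a branch-decomposition of $f$ of width at most $\ell$. We may assume $n\ge3$. Put $N=4^\ell$.

### Phase 1: merge

Root $T$ at any leaf $\rho$. For an inner node $t$, let $V_t$ be the set of leaves below $t$.

We maintain a partition $\mathcal Q$ of $V$, initially into singletons. Write $\mathcal Q_t$ for the family of current parts contained in $V_t$. Visit the inner nodes $t$ of $T$, children before parents, and do the following at each.

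> While $|\mathcal Q_t|>N$, choose $\mathcal X\subseteq\mathcal Q_t$ maximizing the score $|\mathcal X|\cdot4^{-f(\mathcal X)}$, and **merge** the members of $\mathcal X$ into one part.

**Claim 1.** *At all times, every part of $\mathcal Q$ is titanic and has order at most $\ell$. During the visit to $t$, the family $\mathcal Q_t$ partitions $V_t$ into at most $2N$ parts. Each merge joins at least two parts. At the end, $2\le|\mathcal Q|\le N+1$.*

*Proof.* All merges made before the visit to $t$ took place inside $V_t$ or outside it, so $\mathcal Q_t$ partitions $V_t$. Each of the two children of $t$ is a leaf or has been visited, so it contributes at most $N$ parts.

The initial singletons are titanic and are sides of $T$. Now consider a merge. The family $\mathcal Q_t$ itself has score greater than 1, since $|\mathcal Q_t|>4^\ell$ and $f(V_t)\le\ell$. The score of $\mathcal X$ is at least as large, so $|\mathcal X|\ge2$. As $|\mathcal X|\le|\mathcal Q_t|$, comparing the two scores also gives $f(\mathcal X)\le f(V_t)\le\ell$. If $\bigcup\mathcal X$ were not titanic, Lemma 4 would give a subfamily with at least $4/3$ times the score of $\mathcal X$, which is impossible.

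The last node visited has $V_t=V\setminus\{\rho\}$, which gives the final statement. ∎

In particular, there are fewer than $n$ merges.

### Phase 2: unmerge and split

We now maintain a tree $S$ whose leaves are the current parts of $\mathcal Q$. Initially $S$ is a star. Each inner node $s$ of $S$ defines a partition $\mathcal P_s$ of $V$ with one part for each edge at $s$, namely the union of the leaves reached from $s$ through that edge.

Undo the merges in reverse order. To undo the merge of $\mathcal X$, delete the leaf $\bigcup\mathcal X$ and attach the members of $\mathcal X$ as leaves to its former neighbour. After undoing each merge, do the following.

> While some node $s$ has degree greater than $3N$, choose $\mathcal X\subseteq\mathcal P_s$ maximizing the score $\min(|\mathcal X|,|\mathcal P_s\setminus\mathcal X|)\cdot4^{-f(\mathcal X)}$. **Split** $s$ into two adjacent nodes. One takes the edges corresponding to $\mathcal X$, and the other takes the remaining edges of $s$.

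**Claim 2.** *At all times, every $\mathcal P_s$ has at most $5N$ parts, and each part is titanic and has order at most $\ell$. There are fewer than $n$ splits. At the end, the leaves of $S$ are the singletons, and every inner node has degree between $3$ and $3N$.*

*Proof.* By Claim 1, the parts are titanic and of order at most $\ell$ at the start, and undoing a merge preserves this.

Consider a split of $s$. Lemma 5(b) gives a branch-decomposition of $f/\mathcal P_s$ of width at most $\ell$. Both sides of a balanced edge of it have more than $N$ elements, so they have score greater than 1. Hence $\mathcal X$ has score greater than 1, and both $\mathcal X$ and $\mathcal P_s\setminus\mathcal X$ have at least two members. So the two new nodes have degree at least 3 and less than the degree of $s$.

Put $A=\bigcup\mathcal X$. The only new parts created by the split are $A$ and $\overline A$. Suppose $A$ is not titanic, and take $\mathcal Y\subseteq\mathcal X$ from Lemma 4. Then

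$$|\mathcal Y|\ge|\mathcal X|/3,\qquad|\mathcal P_s\setminus\mathcal Y|\ge|\mathcal P_s\setminus\mathcal X|,\qquad f(\mathcal Y)\le f(\mathcal X)-1.$$

So $\mathcal Y$ has at least $4/3$ times the score of $\mathcal X$, a contradiction. The family $\mathcal P_s\setminus\mathcal X$ also maximizes the score, so $\overline A$ is titanic too. By Lemma 5(a), $f(A)=f(\overline A)\le\ell$.

Just before a merge is undone, all degrees are at most $3N$. Undoing it adds fewer than $2N$ to one degree. So no degree ever exceeds $5N$.

After $j\ge1$ splits, $S$ has at most $n$ leaves and has $j+1$ inner nodes, all of degree at least 3. Hence $j+1\le n-2$. If no split ever occurs, the final tree is a star whose centre has degree $n\ge3$. ∎

### Phase 3: solve each node

For each inner node $s$ of $S$, find an optimal branch-decomposition $T_s$ of $f/\mathcal P_s$ by exhaustive search.

Glue these trees along $S$. For each edge $ss'$ between inner nodes of $S$, delete the leaves of $T_s$ and $T_{s'}$ that correspond to this edge, and join their former neighbours. The result is a branch-decomposition $T^*$ of $f$. Each of its sides is $\bigcup\mathcal X$ for a side $\mathcal X$ of some $T_s$.

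**Claim 3.** *The tree $T^*$ has width $\operatorname{bw}(f)$.*

*Proof.* Let $A\in\mathcal P_s$. If $A$ corresponds to an edge leading to a leaf, then $A$ is a singleton, and so it is a side of every branch-decomposition. Otherwise $\overline A\in\mathcal P_{s'}$ for a neighbour $s'$ of $s$, so $A$ and $\overline A$ are both titanic and Lemma 5(a) applies. In both cases $f(A)\le\operatorname{bw}(f)$.

Lemma 5(b) with $c=\operatorname{bw}(f)$ now shows that every $T_s$ has width at most $\operatorname{bw}(f)$. Hence so does $T^*$. ∎

### Cost

Call each merge, each split and each computation of a tree $T_s$ a *step*. There are fewer than $3n$ steps. Each step works on one partition $\mathcal P$ of $V$ with at most $5N$ parts. It needs only the function $f/\mathcal P$, and it *produces* some unions of parts of $\mathcal P$:

| Step | Partition $\mathcal P$ | Sets produced |
|---|---|---|
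| merge at $t$ | $\mathcal Q_t\cup\{\overline{V_t}\}$ | the merged set |
| split of $s$ | $\mathcal P_s$ | $\bigcup\mathcal X$ and its complement |
| computing $T_s$ | $\mathcal P_s$ | $\bigcup\mathcal X$ for each side $\mathcal X$ of $T_s$ |

So at most $3n\cdot2^{5N}$ evaluations of $f$ suffice. This proves Theorem 2. ∎

We will also use the following property, which is immediate from the algorithm and Claims 1–3.

**Locality.** *In each step, every part of $\mathcal P$ is a singleton, a side of $T$ containing $\rho$, or a set produced by an earlier step. Every produced set has order at most $\ell$. Every side of $T^*$ is produced.*

## 4. Evaluating the function on small matrices

Let $M$ be a symmetric matrix over $\mathbb F$ with rows and columns indexed by $E$. Suppose that $E$ is the disjoint union of sets $E_v$ for $v\in V$, some of which may be empty. Put $E(X)=\bigcup_{v\in X}E_v$. The *cut-rank function* of $M$ is

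$$f(X)=\operatorname{rank}M[E(X),E(\overline X)],$$

where $M[I,J]$ is the submatrix with rows $I$ and columns $J$.

**Lemma 6.**

*(a) Every cut-rank function is a connectivity function.*

*(b) From the input of Theorem 1, one can compute in time $O(rm^2)$ a symmetric $m\times m$ matrix whose cut-rank function is $\lambda$.*

*Proof.* (a) Only submodularity needs proof. For $I\subseteq E$, let $U_I\subseteq\mathbb F^E$ be spanned by the rows of $M$ indexed by $I$ and the unit vectors indexed by $I$. Then

$$\dim U_I=|I|+\operatorname{rank}M[I,E\setminus I].$$

We have $U_{I\cup J}=U_I+U_J$ and $U_{I\cap J}\subseteq U_I\cap U_J$. So $\dim U_I$ is submodular in $I$, and hence so is $\dim U_I-|I|$.

(b) Let $E_v$ index the given vectors spanning $W_v$. For $I\subseteq E$, let $\langle I\rangle$ be the span of the vectors indexed by $I$. In time $O(rm^2)$, Gaussian elimination finds a basis $B\subseteq E$ of $\langle E\rangle$ and the $B\times(E\setminus B)$ matrix $D$ whose columns express the other vectors in this basis. Put

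$$M=\begin{pmatrix}0&D\\D^{\mathsf T}&0\end{pmatrix}.$$

Let $I\subseteq E$ and $J=E\setminus I$. Factoring out the basis vectors that lie in $I$ gives

$$\dim\langle I\rangle=|B\cap I|+\operatorname{rank}D[B\cap J,\,I\setminus B],$$

and the same holds with $I$ and $J$ exchanged. Therefore

$$\begin{aligned}\dim(\langle I\rangle\cap\langle J\rangle)&=\dim\langle I\rangle+\dim\langle J\rangle-|B|\\&=\operatorname{rank}D[B\cap J,\,I\setminus B]+\operatorname{rank}D[B\cap I,\,J\setminus B]\\&=\operatorname{rank}M[I,J].\end{aligned}$$

Take $I=E(X)$. ∎

A set $R\subseteq E(X)$ is a **representative** of $X$ if the rows of $M[R,E(\overline X)]$ span the row space of $M[E(X),E(\overline X)]$. In that case $f(X)\le|R|$.

**Lemma 7.** *Let $\mathcal P$ be a partition of $V$ with a representative for each part, and let $X$ be a union of parts. Let $R$ be the union of the representatives of the parts inside $X$, and $C$ the union of those of the other parts. Then*

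$$f(X)=\operatorname{rank}M[R,C].$$

*Moreover, any subset of $R$ indexing a row basis of $M[R,C]$ is a representative of $X$ of size $f(X)$.*

*Proof.* Linear relations among rows survive the deletion of columns. Each part $A\subseteq X$ has $\overline X\subseteq\overline A$, so $R$ is a representative of $X$. Likewise $C$ is a representative of $\overline X$.

Since $M$ is symmetric, the columns indexed by $C$ span all columns of $M[E(X),E(\overline X)]$. This remains true after deleting rows. Hence

$$\operatorname{rank}M[R,C]=\operatorname{rank}M[R,E(\overline X)]=f(X).$$

A row basis of $M[R,C]$ thus indexes $f(X)$ independent rows of $M[E(X),E(\overline X)]$, and these span its row space. ∎

## 5. Proof of Theorem 1

We may assume $n\ge2$.

**Preprocessing.** Compute the matrix $M$ of Lemma 6(b). For each $v\in[n]$, find a set $R_v\subseteq E_v$ indexing a row basis of $M[E_v,E\setminus E_v]$. This matrix has rank $\lambda(\{v\})\le r$. So Gaussian elimination reduces each row against at most $r$ rows of length at most $m$, and the total time over all $v$ is $O(rm^2)$.

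If some $|R_v|>k$, then $\operatorname{bw}(\lambda)\ge\lambda(\{v\})>k$, and we stop. Otherwise replace each $E_v$ by $R_v$ and restrict $M$ accordingly. By Lemma 7, applied to the partition into singletons, the cut-rank function is still $\lambda$. From now on, $|E_v|\le k$ for all $v$.

**The iteration.** Let $f_i$ be the cut-rank function on $[i]$ of the matrix $M[E([i]),E([i])]$. Passing to a submatrix does not increase rank, so $f_i(X\cap[i])\le\lambda(X)$ for all $X$. Restricting a branch-decomposition of $\lambda$ to the leaves in $[i]$ therefore shows that

$$\operatorname{bw}(f_i)\le\operatorname{bw}(\lambda).\tag{2}$$

For $i=2,\dots,n$, we either conclude that $\operatorname{bw}(\lambda)>k$ or compute:

- a branch-decomposition $T_i$ of $f_i$ of width at most $k$, and
- for each side $Y$ of $T_i$, a representative $R_i(Y)$ with respect to $f_i$, of size at most $k$.

Since $f_n=\lambda$, the tree $T_n$ is the required output. For $T_2$ take a single edge, with representatives $E_1$ and $E_2$.

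Let $i\ge3$. Form a tree $T$ by subdividing any edge of $T_{i-1}$ and attaching the leaf $\rho=i$ to the new node. Every side of $T$ containing $\rho$ has the form $Y\cup\{\rho\}$, where $Y$ is a side of $T_{i-1}$ or is empty. Put $R_{i-1}(\emptyset)=\emptyset$.

The complement of $Y\cup\{\rho\}$ in $[i]$ equals the complement of $Y$ in $[i-1]$. So $R_{i-1}(Y)\cup E_\rho$ is a representative of $Y\cup\{\rho\}$ with respect to $f_i$, and it has size at most $2k$. In particular, $T$ has width at most $2k$.

Run the algorithm of Section 3 on $f_i$ and $T$, with root $\rho$ and $\ell=2k$. We never list the elements of the sets it handles. Each set is a record holding a representative. The lists $\mathcal Q_t$, the list of merges and the edges of the trees hold pointers to these records.

At the start, we have representatives of size at most $2k$ for the singletons, namely the sets $E_v$, and for the sides of $T$ containing $\rho$. By Locality and induction, every step begins with such a representative for each part of its partition $\mathcal P$. Lemma 7 then gives all values of $f_i/\mathcal P$. It also gives, for each set $X$ produced by the step, a representative of size $f_i(X)\le2k$, which continues the induction.

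We obtain an optimal branch-decomposition $T^*$ of $f_i$, with a representative of size $f_i(X)$ for each side $X$. If its width exceeds $k$, then $\operatorname{bw}(\lambda)>k$ by (2), and we stop. Otherwise put $T_i=T^*$.

**Running time.** Here $N=16^k$. A step performs Gaussian elimination on at most $2^{5N}$ submatrices of $M$, each with at most $10kN$ rows and columns. In Phase 3 it also examines all branch-decompositions on a set of at most $3N$ elements, and there are at most $(6N)^{3N}$ of these. The remaining bookkeeping is polynomial in $N$ for each step and each node of $T$.

So one iteration takes time $2^{2^{O(k)}}n$. There are fewer than $n$ iterations, and the total time is $O(rm^2)+2^{2^{O(k)}}n^2$. ∎

## 6. Two further consequences

The rank-width of a graph is the branch-width of the cut-rank function of its adjacency matrix over $GF(2)$, with $E_v=\{v\}$. The argument of Section 5 applies directly to this matrix. It finds a rank-decomposition of width at most $k$, if one exists, in time $2^{2^{O(k)}}n^2$. This recovers the quadratic bound of [FK].

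For general matroids, the same iteration lowers the dependence on $n$ in the number of rank queries from $n^{2.5}\log^2n$ in [KO] to $n^2$.

**Corollary 8.** *For an $n$-element matroid given by a rank oracle, $2^{2^{O(k)}}n^2$ queries suffice to find a branch-decomposition of width at most $k$ or to confirm that none exists.*

*Proof.* Let the ground set be $[n]$. For disjoint sets $X$ and $Y$, put

$$\kappa(X,Y)=\operatorname{rk}X+\operatorname{rk}Y-\operatorname{rk}(X\cup Y).$$

Then $f_i(X)=\kappa(X,[i]\setminus X)$ is the connectivity function of the restriction to $[i]$, and each value costs three queries. By submodularity of the rank, adding a new element to $X$ or $Y$ raises $\kappa(X,Y)$ by $0$ or $1$. Hence $\operatorname{bw}(f_i)\le\operatorname{bw}(f_n)$. Also, attaching the leaf $i$ to a decomposition of $f_{i-1}$ of width at most $k$ gives a decomposition of $f_i$ of width at most $k+1$.

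Check $f_2$ directly. Then apply Theorem 2 with $\ell=k+1$ for $i=3,\dots,n$, stopping if the optimal width exceeds $k$. ∎
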